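\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\len}{\operatorname{len}}

\title{Matchings with Prescribed Differences Beyond the Binary Case:\\
Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
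The two-hole theorem was recently extended to a proof of the
Balister--Gy\H{o}ri--Schelp conjecture, which describes the difference lists of
perfect matchings of $\F_2^s$. We study matchings with $m<N/2$ prescribed
differences in a finite abelian group of order $N$. For $\F_2^s$ this range
already contains the perfect matching problem. We give a necessary and
sufficient condition whenever the differences of odd order generate a cyclic
subgroup, and hence for all abelian $2$-groups and all cyclic groups. The
binary theorem is an input to this result. The cyclic case does not depend on
it, proves the seating-couples conjectures of Bacher and of Pasotti and
Pellegrini, and comes with a polynomial-time construction.

Two further results hold in every finite abelian group. We determine the
largest $m$ for which all lists of $m$ nonzero differences can be realized. We
also show that a necessary counting condition suffices to realize all but
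$(\log_2N)^2$ of the differences, in deterministic polynomial time. The common
tool is a splitting lemma: if one vertex is uncovered, an edge of difference
$a+b$ can be traded for an edge of difference $a$ or one of difference $b$,
with all other differences preserved.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a finite abelian group of order $N$, and let
$D=[d_1,\ldots,d_m]$ be a list of nonzero elements of $G$, called
\emph{requests}. Repetitions are allowed, and requests are always counted with
multiplicity. A \emph{realization} of $D$ is a family of pairwise disjoint
pairs $\{x_i,x_i+d_i\}$, one for each request. The problem is to decide which
lists are realizable.

For $G=\F_2^s$ with $s\geq2$ and $m=N/2$, Balister, Gy\H{o}ri, and Schelp
\cite{BGS} conjectured that the only condition is $\sum_id_i=0$. Hall's theorem
\cite{Hall} settles the lists that avoid a hyperplane
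\cite{HKRS,YY}, and Kov\'acs \cite{Kovacs} treated lists with few values or one
dominant value. The two-hole theorem of Zabokritskiy (Yohananov)
\cite{TwoHole} allows two requests inside the hyperplane. It was extended to
four and eight such requests in \cite{FourEight}, and the whole conjecture was
then proved in \cite{Binary} by computing the $2$-adic valuation of a Pfaffian
coefficient. We call this last result the \emph{binary theorem}. Its proof is
existential, and \cite{Binary} asks whether a realization can be found
efficiently. Consequences for functional batch codes are developed in
\cite{Batch}.

Less is known about cyclic groups. Preissmann and Mischler \cite{PM} proved
that for an odd prime $p$ every list of $(p-1)/2$ requests in $\Z_p$ is
realizable, and Karasev and Petrov \cite{KP} gave other nonconstructive proofs.
Bacher conjectured the same conclusion in $\Z_N$ for every odd $N$, provided
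that all requests are invertible; see \cite{PM}. Pasotti and Pellegrini
\cite{PP} proposed a criterion for arbitrary requests: for odd $N$, a list of
$(N-1)/2$ requests in $\Z_N$ should be realizable if and only if, for each
divisor $e$ of $N$, at most $(N-e)/2$ requests are multiples of $e$. They
verified it for $N\leq23$ and for several families, including lists with at
most two values. To our knowledge, both conjectures have remained open.
Perfect matchings of cyclic groups of even order are studied in \cite{KS,MPP}.

The two settings have different obstructions. In a binary space the
obstruction is a sum, whereas in a group of odd order it is a shortage of room
inside the cosets of a subgroup. In a general group the two can occur together.

\begin{definition}[The two obstructions]
\label{def:obstructions}
The list $D$ satisfies the \emph{capacity condition} if
\begin{equation}
\label{eq:capacity}
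 |\{i:d_i\in H\}|\leq\frac12\Bigl(N-\frac{N}{|H|}\Bigr)
 \qquad\text{for every subgroup $H\leq G$ of odd order.}
\end{equation}
Let $K(D)$ be the subgroup generated by the requests of odd order. The list is
\emph{sum-obstructed} if $4\mid N$, $m=N/2-1$, equality holds in
\eqref{eq:capacity} for $H=K(D)$, and the images in $G/K(D)$ of the requests
outside $K(D)$ all have order two and sum to zero.
\end{definition}

Our main result, Theorem~\ref{thm:main}, states that if $m<N/2$ and $K(D)$ is
cyclic, then
\[
 D\text{ is realizable}
 \quad\Longleftrightarrow\quad
 D\text{ satisfies \eqref{eq:capacity} and is not sum-obstructed.}
\]
The hypothesis on $K(D)$ is automatic when the odd part of $G$ is cyclic. It
also holds in every abelian group when all requests have even order. For
$G=\F_2^s$ the statement is equivalent to the binary theorem, which we use as
an input and do not reprove. For cyclic groups it proves the conjectures of
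Bacher and of Pasotti and Pellegrini. In that case the binary theorem is not
needed, and a realization is found in polynomial time
(Theorem~\ref{thm:constructive}).

Two further results need no hypothesis on $K(D)$. Theorem~\ref{thm:threshold}
determines, for every $G$, the largest length at which all lists are
realizable. Theorem~\ref{thm:almost} shows that for $m<N/2$ the capacity
condition suffices to realize all but $\ell(\ell-1)$ requests in deterministic
polynomial time, where $\ell\leq\log_2N$ is the number of prime factors of $N$,
counted with multiplicity. In $\F_2^s$ the algorithm loses at most
$\binom s2$ requests, which is a partial answer to the question in
\cite{Binary}.

The basic move is to reflect one alternating path of a matching. The move
itself is known. It underlies Hall's exchange argument \cite{Hall}, and in
characteristic two it is the good-path switch of \cite{YY}, described in
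\cite[Section~5]{TwoHole}. It is also used to sample hard spheres and dimers
\cite{DK,KM}. As \cite{TwoHole} stresses, the far end of the path cannot be
controlled. We choose the reflection so that either of two vertices would
complete a useful edge. The path can end at only one of them, so the other is
available. This lets us replace every request by a nonzero multiple of itself.
After suitable replacements the group becomes a product of a binary space and
odd cliques, and we remove the cliques by a recursion.

The paper is organized as follows. Section~\ref{sec:prelim} proves necessity
and lists the results that we quote. Section~\ref{sec:split} proves the
splitting lemma, and Section~\ref{sec:boards} solves the problem on products.
Section~\ref{sec:main} combines them to prove the main theorem.
Section~\ref{sec:constructive} contains the algorithms, and
Section~\ref{sec:conclusion} states what remains open.

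\section{Preliminaries and the Two Obstructions}
\label{sec:prelim}

We write $[r]=\{1,\ldots,r\}$. The pairs of a realization are its
\emph{edges}, and a vertex in no edge is \emph{free}. The difference of an edge
is defined up to sign. In algorithmic statements, $G$ is given as a product of
cyclic groups and \emph{polynomial} means polynomial in $N$.

A list of nonzero vectors over $\F_2$ is \emph{singular} if it has odd length
and zero sum. A singular list has at least three entries, and they span a space
with at least four elements.

\begin{lemma}[Necessity]
\label{lem:necessity}
In any finite abelian group, a realizable list satisfies the capacity condition
and is not sum-obstructed.
\end{lemma}

\begin{proof}
An edge with difference in $H$ lies inside a coset of $H$. If $|H|$ is odd,
each coset contains at most $(|H|-1)/2$ disjoint edges. This gives
\eqref{eq:capacity}.

Suppose that a sum-obstructed list has a realization, and put $K=K(D)$. By
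equality in \eqref{eq:capacity}, the edges with difference in $K$ cover all but
one vertex of each coset of $K$. The other edges therefore project to a
matching of $\overline G=G/K$ with exactly two free vertices $u,w$. Their
differences form a singular list of length $|\overline G|/2-1$ in
$E=\{x\in\overline G:2x=0\}$. Hence $|E|\geq4$, and the elements of $E$ sum to
zero.

Every projected edge lies in a coset of $E$. These cosets have even size, so
$u$ and $w$ lie in the same one. Choose a representative of each coset, and let
$e(x)\in E$ be $x$ minus its representative. An edge $\{x,y\}$ has difference
$e(x)+e(y)$, and $\sum_{x\in\overline G}e(x)=0$. The differences therefore sum
to $e(u)+e(w)\neq0$, a contradiction.
\end{proof}

We quote two theorems, in addition to the marriage theorem.

\begin{theorem}[Known binary results]
\label{thm:binary}
Let $s\geq2$, and let $D$ be a list of $2^{s-1}$ nonzero vectors of $\F_2^s$
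with zero sum.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The list $D$ is realizable \cite[Theorem~1.1]{Binary}; see also
\cite[Appendix~A]{Batch}.
\item If every request has odd Hamming weight, then Hall's exchange argument
constructs a realization in polynomial time \cite{Hall,HKRS,YY}.
\end{enumerate}
\end{theorem}

A \emph{rank function} on $[r]$ is an integer-valued, nondecreasing, submodular
function on the subsets of $[r]$ that vanishes on the empty set. If $g$ is a
rank function and $c\geq0$ is an integer, then $\min\{g,c\}$ is a rank
function. For $\ba\in\Z_{\geq0}^r$ put $\ba(J)=\sum_{j\in J}a_j$ and
$|\ba|=\ba([r])$. We write $\ba\leq g$ if $\ba(J)\leq g(J)$ for every
$J\subseteq[r]$. The following form of the matroid partition theorem is due to
Edmonds \cite{Edmonds}; see \cite[Chapters~42, 44 and~46]{Schrijver}.

\begin{theorem}[Polymatroid partition]
\label{thm:partition}
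Let $g',g''$ be rank functions on $[r]$, and let $\ba\in\Z_{\geq0}^r$ satisfy
$\ba\leq g'+g''$. Then $\ba=\ba'+\ba''$ for some
$\ba',\ba''\in\Z_{\geq0}^r$ with $\ba'\leq g'$ and $\ba''\leq g''$. Given the
values of $g'$ and $g''$, such a decomposition can be found in time polynomial
in $|\ba|$ and $2^r$.
\end{theorem}

\section{Reflections and the Splitting Lemma}
\label{sec:split}

A reflection $u\mapsto c-u$ of $G$ preserves the difference of every edge. The
next lemma applies a reflection to only one part of a matching.

\begin{lemma}[Splitting lemma]
\label{lem:split}
Let $m<N/2$, and suppose that $[d_1,\ldots,d_m]$ is realizable. If $d_m=a+b$
with $a,b\neq0$, then at least one of the lists
\[
 [d_1,\ldots,d_{m-1},a],\qquad [d_1,\ldots,d_{m-1},b]
\]
is realizable.
\end{lemma}

\begin{proof}
Let $\{z,y\}$ be the edge of $d_m$, where $y=z+a+b$, and let $\cM$ consist of
the other $m-1$ edges. Choose a vertex $x$ that lies in none of the $m$ edges,
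and put
\[
 w=z+a,\qquad \rho(u)=x+w-u.
\]
Consider the multigraph on $G$ whose edges are those of $\cM$ together with the
pairs $\{u,\rho(u)\}$ for which $u\neq\rho(u)$. Its maximum degree is at most
two, so each component has at most two vertices of degree at most one. The
three distinct vertices $x,y,z$ have degree at most one. Hence the component
$C$ of $x$ misses $y$ or $z$.

The set $C$ is invariant under $\rho$, and each edge of $\cM$ is contained in
$C$ or disjoint from it. Let $\pi$ be the permutation of $G$ that equals $\rho$
on $C$ and the identity elsewhere. Then $\pi(\cM)$ realizes
$[d_1,\ldots,d_{m-1}]$ and leaves $\pi(x)=w$ free. If $z\notin C$, then $z$ is
also free, and we add the edge $\{z,w\}$ of difference $a$. Otherwise
$y\notin C$, and we add the edge $\{w,y\}$ of difference $b$.
\end{proof}

\begin{example}[One reflection in $\Z_9$]
The edges $\{1,3\},\{4,7\},\{5,6\},\{0,2\}$ realize $[2,3,1,2]$ and leave $x=8$
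free. Split the last request as $1+1$, with $z=0$, $w=1$ and $y=2$. Then
$\rho(u)=-u$, and $C$ is the path
\[
 8,\ 1,\ 3,\ 6,\ 5,\ 4,\ 7,\ 2,
\]
which misses $z$. The reflected edges are $\{8,6\},\{5,2\},\{4,3\}$. Together
with $\{0,1\}$ they realize $[2,3,1,1]$.
\end{example}

We cannot prescribe which of the two lists is obtained. This does no harm when
both outcomes bring us closer to the request that we want.

\begin{lemma}[Passing to a generator]
\label{lem:generator}
Let $m<N/2$, and suppose that $[d_1,\ldots,d_m]$ is realizable. Let $A$ be a
set of nonzero elements with $d_m\in\langle A\rangle$. Then
$[d_1,\ldots,d_{m-1},a]$ is realizable for some $a\in A$, and a realization can
be computed from the given one in polynomial time.
\end{lemma}

\begin{proof}
Write $d_m=a_1+\cdots+a_h$ with $a_i\in A$ and $h$ as small as possible.
Breadth-first search finds such an expression, and $h<N$. By minimality, no
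nonempty subsum is zero. If $h>1$, cut the sum into two nonempty parts and apply
Lemma~\ref{lem:split}. Repeat with the part obtained until one term remains.
Each application traces a single path of at most $N$ vertices.
\end{proof}

Taking $A$ to be a single element, for one request at a time, gives the form
used in the main theorem.

\begin{corollary}[Multiples suffice]
\label{cor:multiples}
Let $m<N/2$, and let $u_i$ be a nonzero multiple of $d_i$ for each $i$. If
$[u_1,\ldots,u_m]$ is realizable, then so is $[d_1,\ldots,d_m]$.
\end{corollary}

\begin{corollary}[Adding one request]
\label{cor:greedy}
Let $m<N/2$, and suppose that $[d_1,\ldots,d_{m-1}]$ is realizable. If
$N-2(m-1)>N/\ord(d_m)$, then $[d_1,\ldots,d_m]$ is realizable.
\end{corollary}

\begin{proof}
Two of the $N-2(m-1)$ free vertices lie in the same coset of
$\langle d_m\rangle$. Join them and apply Corollary~\ref{cor:multiples}.
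\end{proof}

Bacher's conjecture already follows from Corollary~\ref{cor:greedy}, since an
invertible element of $\Z_N$ has order $N$.

\begin{remark}
The closest earlier statement to Lemma~\ref{lem:generator} that we know is due
to Karasev and Petrov \cite{KP}: for odd $p$, one can select a vector from each
of $(p^s-1)/2$ given bases of $\F_p^s$ so that the selected list is realizable.
The lemma gives this for arbitrary generating sets in any finite abelian group.
The free vertex is essential. In $\Z_4$ the list $[2,2]$ is realizable, while
$[2,1]$ is not.
\end{remark}

\section{Matchings on Product Boards}
\label{sec:boards}

Corollary~\ref{cor:multiples} will let us assume that each request moves only
one coordinate of $G$. This section solves the resulting problem.

\begin{definition}[Board]
A \emph{board} is a product
\[
 X=\Lambda\times E\times Y_1\times\cdots\times Y_r,
\]
where $\Lambda$ is a nonempty finite set, $E$ is a finite vector space over
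$\F_2$, and each $Y_j$ is a set of odd size $n_j$. We allow $E=0$, $r=0$ and
$n_j=1$. A \emph{binary request} $v\in E\setminus\{0\}$ asks for two points that
differ only in the $E$-coordinate, by $v$. A \emph{request of type $j$} asks for
any two distinct points that differ only in the $Y_j$-coordinate.
\end{definition}

An \emph{instance} $(L,\ba)$ on $X$ consists of a list $L$ of binary requests
and $a_j$ requests of type $j$ for each $j\in[r]$. A realization again consists
of disjoint pairs. The translations of $E$ and the permutations of
$\Lambda,Y_1,\ldots,Y_r$ preserve realizations and together act transitively on
$X$. So if a realization has a free vertex, \emph{the position of one free
vertex can be prescribed}.

For $J\subseteq[r]$ put $n_J=\prod_{j\in J}n_j$ and
\[
 f_X(J)=\frac{|X|}{2}\Bigl(1-\frac1{n_J}\Bigr).
\]
These values are integers. A function of the form $c\,(1-\prod_{j\in J}w_j)$,
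with $c\geq0$ and $0\leq w_j\leq1$, has nonnegative increments that do not
increase as $J$ grows. Hence $f_X$ is a rank function.

The instance is \emph{admissible} if
\[
 \ba\leq f_X\qquad\text{and}\qquad |L|+|\ba|<|X|/2.
\]
A set $J$ is \emph{tight} if $\ba(J)=f_X(J)$. An admissible instance is
\emph{exceptional} if $|L|+|\ba|=|X|/2-1$, the list $L$ is singular, and the
\emph{support} $S=\{j:a_j>0\}$ is tight.

\begin{proposition}[Realization on a board]
\label{prop:board}
Every admissible instance that is not exceptional is realizable.
\end{proposition}

We first treat binary requests alone, and then remove the odd coordinates.

\subsection{Binary lists}

\begin{lemma}[Copies of a binary space]
\label{lem:copies}
A nonsingular list $L$ of fewer than $|X|/2$ binary requests is realizable on
$X$.
\end{lemma}

\begin{proof}
Regard $X$ as $c=|X|/|E|$ disjoint copies of $E$. The assertion is clear if $L$
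is empty or $|E|=2$, so assume otherwise. Then $|X|/2-1$ is odd.

We extend $L$ to a list of length $|X|/2-1$ with nonzero sum. If $L$ already has
this length, its sum is nonzero by hypothesis. Otherwise append copies of its
first entry, and if the resulting sum is zero, change the last appended entry
to another nonzero vector. Now append the sum itself. It suffices to realize
the resulting zero-sum list of $c|E|/2$ nonzero vectors.

For $c=1$ this is Theorem~\ref{thm:binary}. Let $c\geq2$. Among any $|E|$
nonzero vectors of $E$, two are equal. We may therefore remove pairs of equal
entries until exactly $|E|$ entries remain, and these have zero sum. Assign
$|E|/4$ removed pairs to each of $c-2$ copies of $E$, and apply
Theorem~\ref{thm:binary} in each copy. Identify the last two copies with
$E\oplus\F_2$, and apply the theorem there to the remaining entries.
\end{proof}

\begin{lemma}[Dividing a binary list]
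\label{lem:divide}
Let $L$ be a list of $k'+k''$ nonzero binary vectors. If $L$ is nonsingular, or
if $k',k''\geq1$, then $L$ can be divided into nonsingular lists of lengths $k'$
and $k''$.
\end{lemma}

\begin{proof}
Any division works if one length is zero, if both lengths are even, or if all
entries are equal. So assume that $k',k''\geq1$, that $k'$ is odd, and that the
entries are not all equal. Let $\sigma$ be the sum of $L$. It suffices to find
$k'$ entries whose sum lies outside the subspace $U=\{0,\sigma\}$, since then
both parts have nonzero sum.

Start with any division. Suppose that the sum of its first part lies in $U$,
and stays in $U$ after every exchange of one entry between the parts. Then all
entries are congruent modulo $U$. Since $k'$ is odd, they all lie in $U$. Being
nonzero, they all equal $\sigma$, a contradiction.
\end{proof}

\subsection{The peeling recursion}

Two points of an odd coordinate can be regarded as a new binary coordinate. We
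cut them off, solve the two smaller boards, and use one request to join a free
vertex of one board to a free vertex of the other.

\begin{example}[Peeling a $3\times3$ board]
Let $X=\{0,1,2\}^2$ and $\ba=(2,2)$, with no binary requests. Cut the first
coordinate into $\{0\}$ and $\{1,2\}$. The first part receives the edge
$\{01,02\}$. The second receives $\{20,21\}$ and $\{12,22\}$, where the latter
is now a binary request. The last request, of type $1$, joins the free vertices
$00$ and $10$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:board}]
We use induction on $|X|$. If $L$ is singular and $|L|+|\ba|<|X|/2-1$, append a
copy of an entry of $L$. The instance remains admissible and $L$ becomes
nonsingular. We may thus assume that one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $L$ is nonsingular;
\item $L$ is singular, so that $|E|\geq4$, and the support $S$ is not tight.
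\end{enumerate}
Put $\varepsilon=0$ in case (A) and $\varepsilon=1$ in case (B). If $\ba=0$,
then $S=\emptyset$ is tight, so (A) holds and Lemma~\ref{lem:copies} applies.
Assume that $\ba\neq0$.

\medskip
\noindent\textbf{Choosing a coordinate.}
In case (A), choose any $j\in S$. In case (B), choose $j\in S$ lying in no tight
set. To see that this is possible, note that for tight sets $J,J'$,
\[
 \ba(J\cup J')\geq f_X(J)+f_X(J')-f_X(J\cap J')\geq f_X(J\cup J'),
\]
so their union is tight. If every element of $S$ lay in a tight set, there would
be a tight set $U\supseteq S$. Then $\ba(S)=\ba(U)=f_X(U)\geq f_X(S)$, and $S$
would be tight. In both cases we therefore have
\begin{equation}
\label{eq:slack}
 \ba(J)\leq f_X(J)-\varepsilon\qquad\text{whenever }j\in J.
\end{equation}

Since $1\leq a_j\leq f_X(\{j\})$, we have $n_j\geq3$. Cut $Y_j$ into sets of
sizes $n_j-2$ and $2$, and let $X=X'\sqcup X''$ be the corresponding partition.
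The set $X'$ is a board. We regard $X''$ as a board without the coordinate
$Y_j$ and with binary space $E\oplus\langle t\rangle$, where $t$ interchanges
the two chosen points. On $X''$, a request of type $j$ is the binary request
$t$.

\medskip
\noindent\textbf{Dividing the typed requests.}
Define rank functions on $[r]$ by
\[
 g'=f_{X'},\qquad
 g''(J)=
 \begin{cases}
  |X''|/2,&j\in J,\\
  f_{X''}(J),&j\notin J.
 \end{cases}
\]
Here $g''$ has the product form considered above, with $w_j=0$. We have
$g'+g''=f_X$. For $j\notin J$ this follows from $|X'|+|X''|=|X|$. For $j\in J$
it follows because $|X|/n_J$ is unchanged when $n_j$ is replaced by $n_j-2$.

Set aside one request of type $j$, and let $\bb$ count the remaining typed
requests. We claim that
\[
 \bb\leq g'+\min\bigl\{g'',\,|X''|/2-1-\varepsilon\bigr\}.
\]
On sets containing $j$, this is \eqref{eq:slack}. If $j\notin J$, then
\[
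 \frac{|X''|}2-g''(J)=\frac{|X''|}{2n_J}\geq|E|\geq1+\varepsilon,
\]
so the minimum equals $g''(J)$ and the claim follows from $\ba\leq f_X$. The
case $J=\emptyset$ also shows that the constant in the minimum is nonnegative.
Theorem~\ref{thm:partition} now gives $\bb=\ba'+\ba''$ with
\[
 \ba'\leq g',\qquad \ba''\leq g'',\qquad |\ba''|\leq|X''|/2-1-\varepsilon.
\]

\medskip
\noindent\textbf{Dividing the binary requests.}
The numbers of further requests that the two boards can admit are
\[
 h'=\Bigl\lfloor\frac{|X'|-1}{2}\Bigr\rfloor-|\ba'|,\qquad
 h''=\frac{|X''|}{2}-1-|\ba''|.
\]
We have $h''\geq\varepsilon$. Also $h'\geq\varepsilon$, because
$|\ba'|\leq(|X'|-|\Lambda||E|)/2$ and $|E|\geq4$ in case (B). Moreover,
\[
 h'+h''=\Bigl\lfloor\frac{|X|-1}{2}\Bigr\rfloor-|\ba|\geq|L|,
\]
and $|L|\geq3$ in case (B). Hence $|L|=k'+k''$ with
$\varepsilon\leq k'\leq h'$ and $\varepsilon\leq k''\leq h''$. By
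Lemma~\ref{lem:divide}, we can divide $L$ into nonsingular lists $L',L''$ of
these lengths.

Assign $L',\ba'$ to $X'$ and $L'',\ba''$ to $X''$. Both instances are
admissible. The binary list on $X''$ consists of $L''$ and $a_j''$ copies of
$t$. If it were singular, then $a_j''$ would be even and $L''$ would be
singular. Thus neither instance is exceptional, and both are realizable by
induction.

Finally, choose $x'\in X'$ and $x''\in X''$ that differ only in the
$Y_j$-coordinate. Each of the two realizations has a free vertex, so we may
assume that $x'$ and $x''$ are free. The edge $\{x',x''\}$ realizes the request
that was set aside.
\end{proof}

\section{The Realization Theorem}
\label{sec:main}

\begin{theorem}[Realization theorem]
\label{thm:main}
Let $G$ be a finite abelian group of order $N$, and let $D$ be a list of $m<N/2$
nonzero elements of $G$. Suppose that the requests of odd order generate a
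cyclic subgroup. Then $D$ is realizable if and only if it satisfies the
capacity condition and is not sum-obstructed.
\end{theorem}

\begin{corollary}[Abelian $2$-groups]
\label{cor:two-groups}
Let $G$ be an abelian $2$-group of order $N\geq4$. A list of $m<N/2$ requests
fails to be realizable if and only if $m=N/2-1$, every request has order two,
and the requests sum to zero.
\end{corollary}

\begin{corollary}[Cyclic groups]
\label{cor:cyclic}
A list of $m<N/2$ requests in $\Z_N$ is realizable if and only if, for every
divisor $e$ of $N$ with $N/e$ odd, at most $(N-e)/2$ requests are multiples of
$e$. In particular, the conjecture of Pasotti and Pellegrini holds.
\end{corollary}

\begin{proof}[Proof of the corollaries]
In a $2$-group, the only subgroup of odd order is trivial. In $\Z_N$, the
subgroups of odd order are the groups $e\Z_N$ with $N/e$ odd. A cyclic quotient
has at most one element of order two, so it contains no singular list. Hence no
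list in $\Z_N$ is sum-obstructed.
\end{proof}

Corollary~\ref{cor:two-groups} contains the binary theorem, and with it the
two-hole theorem. Indeed, deleting one request from a zero-sum list of
$2^{s-1}$ requests in $\F_2^s$ leaves a list with nonzero sum. The two vertices
left free by its realization differ by the deleted request.

To prove Theorem~\ref{thm:main}, we identify $G$ with a board and replace each
request by a board request whose edges are multiples of it. The capacity
condition will make this instance admissible. The exceptional instances then
need a separate argument.

\subsection{From the group to a board}
\label{subsec:model}

Put $K=K(D)$ and $E=\{x\in G:2x=0\}$. Since $|K|$ is odd, $E\cap K=0$. Let
$\Lambda$ be a set of representatives for the cosets of $E\oplus K$. Addition
identifies $G$ with $\Lambda\times E\times K$.

Write the cyclic group $K$ as a product of groups $\Z_{p^\alpha}$ for distinct
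primes $p$, and write the elements of each factor in base $p$. The digits are
the odd coordinates of our board. We index the digit of $p^{\alpha-i}$ by the
prime power $q=p^i$. Thus the \emph{types} are the prime powers $q>1$ dividing
$|K|$, and $n_q=p$. Two elements that differ only in the digit of type $q$ have
a difference of order $q$ in $K$. Denote this board by $X$.

To a request $d$ of even order we associate the binary request
\[
 t(d)=\frac{\ord(d)}{2}\,d\in E\setminus\{0\}.
\]
Let $L$ be the list of these binary requests. A request $d$ of odd order
\emph{accepts} the type $q$ if $q\mid\ord(d)$. Because $K$ is cyclic, the
difference of every edge of an accepted type is a nonzero multiple of $d$.

\begin{lemma}[Assignment of types]
\label{lem:types}
If $D$ satisfies the capacity condition, then each request of odd order can be
assigned a type that it accepts, so that the vector $\ba$ of type counts
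satisfies $\ba\leq f_X$.
\end{lemma}

\begin{proof}
Call $(\lambda,e,\{y,-y\})$ a \emph{slot} if $\lambda\in\Lambda$, $e\in E$, and
$y$ is a nonzero element of $\prod_q\Z_{n_q}$. For a set $J$ of types, exactly
$f_X(J)$ slots have $y_q\neq0$ for some $q\in J$. Join a request of odd order
to a slot if $y_q\neq0$ for some type $q$ that the request accepts.

Consider a set of such requests. Let $H$ be the subgroup that they generate,
and let $J$ be the set of types accepted by at least one of them. Then $|H|$ is
the least common multiple of their orders, so $n_J=|H|$. They are therefore
joined to $f_X(J)=(N-N/|H|)/2$ slots. By \eqref{eq:capacity} and the marriage
theorem, the requests of odd order can be matched to distinct slots.

Assign to each request an accepted type $q$ with $y_q\neq0$ in its slot. For
every $J$, at most $f_X(J)$ requests then receive a type in $J$.
\end{proof}

\subsection{From the board back to the group}

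\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:necessity}. For sufficiency, take $\ba$ from
Lemma~\ref{lem:types}. The instance $(L,\ba)$ is admissible. If it is not
exceptional, Proposition~\ref{prop:board} realizes a nonzero multiple of every
request, and Corollary~\ref{cor:multiples} realizes $D$.

Suppose that the instance is exceptional. Then $m=N/2-1$, the list $L$ is
singular, and the support $S$ is tight. In particular, $|E|\geq4$ and $4\mid N$.

\medskip
\noindent\textbf{Case 1: some type $q$ lies outside $S$.}
The requests of odd order generate $K$, so one of them accepts $q$. Change its
type to $q$, and let $\bb$ be the new vector of counts. If $q\notin J$, then
$\bb(J)\leq\ba(J)\leq f_X(J)$. If $q\in J$, then
\[
 \bb(J)\leq f_X(J\setminus\{q\})+1<f_X(J),
\]
because
\[
 f_X(J)-f_X(J\setminus\{q\})=\frac{N}{n_J}\cdot\frac{n_q-1}{2}\geq|E|\geq4.
\]
Thus $(L,\bb)$ is admissible. Its support contains $q$ and so is not tight.
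The new instance is not exceptional, and we finish as before.

\medskip
\noindent\textbf{Case 2: every type lies in $S$.}
This includes the case $K=0$. Tightness of $S$ says that equality holds in
\eqref{eq:capacity} for $H=K$.

If a request $d$ of even order satisfies $2d\in K$, then $\ord(d)/2$ is odd,
and hence $d\equiv t(d)\pmod K$. If this held for all requests of even order,
their images in $G/K$ would have order two and zero sum. Then $D$ would be
sum-obstructed. So some request $d$ of even order satisfies $2d\notin K$, and
therefore $d\notin E\oplus K$.

Set $d$ aside and delete $t(d)$ from $L$. The sets $X'=E\oplus K$ and
$X''=G\setminus X'$ are boards with the same binary space and the same odd
coordinates as $X$, and $f_X=f_{X'}+f_{X''}$. By Theorem~\ref{thm:partition},
write $\ba=\ba'+\ba''$ with $\ba'\leq f_{X'}$ and $\ba''\leq f_{X''}$. The
numbers
\[
 k'=\frac{|X'|}{2}-1-|\ba'|,\qquad k''=\frac{|X''|}{2}-1-|\ba''|
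\]
are both at least $|E|/2-1\geq1$, and their sum is the number of remaining
binary requests. Lemma~\ref{lem:divide} divides those requests into nonsingular
lists $L',L''$ of lengths $k',k''$.

By Proposition~\ref{prop:board}, the instances $(L',\ba')$ on $X'$ and
$(L'',\ba'')$ on $X''$ are realizable. We may assume that $0\in X'$ and
$d\in X''$ are free. Adding the edge $\{0,d\}$ gives a matching that realizes a
nonzero multiple of every request. Corollary~\ref{cor:multiples} completes the
proof.
\end{proof}

\subsection{The length at which every list is realizable}

Let $\mu(G)$ be the largest $m$ such that every list of $m$ requests in $G$ is
realizable. The next theorem has no cyclicity hypothesis.

\begin{theorem}[Universal length]
\label{thm:threshold}
Let $G$ be a finite abelian group of order $N\geq3$. If $N$ has an odd prime
divisor and $p$ is the smallest one, then
\[
 \mu(G)=\frac N2\Bigl(1-\frac1p\Bigr).
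\]
If $G$ is a cyclic $2$-group or $\F_2^2$, then $\mu(G)=N/2-1$. For all other
abelian $2$-groups, $\mu(G)=N/2-2$.
\end{theorem}

\begin{proof}
In the first case, copies of one element of order $p$ give the upper bound, by
\eqref{eq:capacity}. Consider a list of $m=N/2-N/(2p)$ requests. If $4\mid N$,
then $m\leq N/2-2$. The requests of even order therefore do not form a
sum-obstructed list, and Theorem~\ref{thm:main} realizes them. Add the requests
of odd order one at a time. Each has order at least $p$, and at least $N/p+2$
vertices are free before it is added. So Corollary~\ref{cor:greedy} applies at
every step.

Let $G$ be a $2$-group. By Corollary~\ref{cor:two-groups},
$\mu(G)\geq N/2-2$, with equality exactly when there is a singular list of
$N/2-1$ elements of order two. There is no such list if $G$ is cyclic or $N=4$.
Otherwise take distinct elements $a,b$ of order two, and use $a,b,a+b$ together
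with $N/2-4$ further copies of $a$.

Finally, $\mu(G)<N/2$. Take a subgroup $H$ of index two and a list of $N/2$
requests with exactly one request in $H$. A realization would cover different
numbers of vertices in the two cosets of $H$, which is impossible.
\end{proof}

\section{Constructive Results and Arbitrary Groups}
\label{sec:constructive}

\subsection{An exact construction}

The only nonconstructive ingredient above is Theorem~\ref{thm:binary}(i). It can
be avoided when $G$ has at most one element of order two.

\begin{theorem}[Constructive realization]
\label{thm:constructive}
In the setting of Theorem~\ref{thm:main}, suppose that the Sylow $2$-subgroup of
$G$ is cyclic or trivial. Then the proof does not need
Theorem~\ref{thm:binary}\textup{(i)}, and a realization, if one exists, can be
found in deterministic polynomial time. This applies in particular to every
list of $m<N/2$ requests in $\Z_N$.
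\end{theorem}

\begin{proof}
The board of Section~\ref{subsec:model} has $|E|\leq2$. Each peeling step adds a
new basis vector $t$. Throughout the recursion, all binary requests therefore
belong to a basis of the current binary space. No list is singular, so the
exceptional cases do not arise. In Lemma~\ref{lem:copies}, the padded list
consists of an odd number of basis vectors, so the appended sum also has odd
weight. Every application of Theorem~\ref{thm:binary} is thus covered by
part~(ii).

Lemma~\ref{lem:types} is a bipartite matching problem. The final boards of the
recursion partition $G$, so there are fewer than $N$ peeling steps. Each uses
Theorem~\ref{thm:partition} with $2^r\leq N$. At the end,
Lemma~\ref{lem:generator} is applied once for each request.
\end{proof}

\subsection{Almost all requests in every abelian group}

For a subgroup $H$, let $\len(H)$ be the number of prime factors of $|H|$,
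counted with multiplicity. Put $\ell=\len(G)$. Let $\delta=1$ if $G$ is a
$2$-group, and let $\delta=2$ otherwise.

\begin{theorem}[Almost complete realization]
\label{thm:almost}
Let $G$ be any finite abelian group, and let $D$ be a list of $m<N/2$ requests
that satisfies the capacity condition. Then all but at most
$\delta\binom{\ell}{2}$ of the requests can be realized simultaneously, and such
a matching can be found in deterministic polynomial time.
\end{theorem}

The proof does not use the binary theorem. We maintain a realization of a
sublist of $D$, call its requests \emph{placed}, and denote the list of unplaced
requests by $P$. If $P$ generates $G$, then Lemma~\ref{lem:generator} places one
more request. Otherwise we make exchanges that spread $P$ more evenly among the
subgroups.

\begin{lemma}[Subgroup exchange]
\label{lem:exchange}
Under the hypotheses of Theorem~\ref{thm:almost}, let $K\neq0$ be a subgroup
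generated by $P\cap K$. Then one request of $P\cap K$ can be placed at the cost
of unplacing at most $\delta$ requests, all of which lie outside $K$.
\end{lemma}

\begin{proof}
Call a vertex \emph{available} if it lies in no edge with difference in $K$. We
find two available vertices $x,y$ in one coset of $K$.

If $|K|$ is even, let $x$ be any free vertex. Its coset contains an even number
of available vertices, and hence a second one $y$. If $|K|$ is odd, then fewer
than $(N/|K|)(|K|-1)/2$ placed requests lie in $K$, by \eqref{eq:capacity} and
because $P\cap K$ is nonempty. So some coset contains at least two available
vertices.

Delete the edges containing $x$ or $y$. There are at most two, and at most one
if $|K|$ is even. Their differences lie outside $K$. Add the edge $\{x,y\}$. The
resulting matching has at most $m<N/2$ edges, so Lemma~\ref{lem:generator}
converts the new edge into a request of $P\cap K$.
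\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
We may assume that $G\neq0$. For an integer $j\geq0$ and a subgroup $H$, put
\[
 \varphi_j(H)=|P\cap H|-\delta j\len(H),\qquad
 \Psi_j=\max_{H\leq G}\varphi_j(H).
\]
Then $\Psi_0=|P|$, and the sequence $(\Psi_j)$ is nonincreasing and eventually
zero. This sequence is our \emph{potential}. Two potentials are compared at the
largest index at which they differ.

Since $\len(H\cap H')+\len(H+H')=\len(H)+\len(H')$, we have
\[
 \varphi_j(H\cap H')+\varphi_j(H+H')\geq\varphi_j(H)+\varphi_j(H').
\]
The maximizers of $\varphi_j$ are therefore closed under intersection. Let $K_j$
be the least one. By minimality, it is generated by $P\cap K_j$. The same
inequality gives $\varphi_i(H)\leq\varphi_i(H\cap K_i)$ for every $H$. If
$H\not\subseteq K_i$, then $\len(H)>\len(H\cap K_i)$, and it follows that
\begin{equation}
\label{eq:gap}
 \varphi_j(H)\leq\varphi_j(H\cap K_i)-\delta
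 \qquad(j>i,\ H\not\subseteq K_i).
\end{equation}
In particular, $K_0\supseteq K_1\supseteq\cdots$. We show that the potential can
be decreased in two situations.

\medskip
\noindent\textbf{Case 1: $K_0=G$.}
Lemma~\ref{lem:exchange} with $K=G$ places a request and unplaces none. No
$\Psi_j$ increases, and $\Psi_0$ decreases.

\medskip
\noindent\textbf{Case 2: $K_i=K_{i+1}\neq0$ for some $i$.}
Apply Lemma~\ref{lem:exchange} with $K=K_i$. Let $b\in K$ be the newly placed
request, and use primes for the new values. For every $j>i$ and every subgroup
$H$,
\[
 \varphi'_j(H)\leq\varphi_j(H\cap K)-\mathbf 1_{b\in H}.
\]
Indeed, if $H\subseteq K$, then no newly unplaced request lies in $H$. Otherwise
at most $\delta$ of them do, and \eqref{eq:gap} compensates for them. Thus
$\Psi'_j\leq\Psi_j$ for all $j>i$.

For $j=i+1$ the inequality is strict. Either $H\supseteq K$, in which case
$b\in H$, or $H\cap K$ is a proper subgroup of the least maximizer $K_{i+1}$.
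In both cases $\varphi'_{i+1}(H)<\Psi_{i+1}$. So the potential decreases.

\medskip
There are finitely many choices of $P$, so we reach a state in which neither
case applies. The chain $G\supset K_0\supset K_1\supset\cdots$ then decreases
strictly until it reaches zero. Hence $\len(K_j)\leq\ell-1-j$ for
$0\leq j\leq\ell-1$, and $\Psi_{\ell-1}=0$. Since
\[
 \Psi_j=\varphi_{j+1}(K_j)+\delta\len(K_j)\leq\Psi_{j+1}+\delta\len(K_j),
\]
we obtain
\[
 |P|=\Psi_0\leq\delta\sum_{j=0}^{\ell-2}(\ell-1-j)=\delta\binom{\ell}{2}.
\]

For the running time, introduce the requests one at a time, and after each
introduction make exchanges until neither case applies. Before an introduction
we have $\Psi_{\ell-1}=0$, so immediately after it we have $\Psi_\ell=0$. This
remains true while the potential decreases. As a maximum of linear functions of
$j$, the sequence $\Psi_j$ is convex. Its differences $\Psi_j-\Psi_{j+1}$, for
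$0\leq j<\ell$, thus form a nonincreasing sequence of integers between $0$ and
$\delta\ell$, and they determine the potential. There are at most
$\binom{\delta\ell+\ell}{\ell}\leq2^{3\ell}\leq N^3$ such sequences, so at most
$N^3$ exchanges follow each introduction.

It remains to compute the subgroups $K_j$. We have $K_j=\langle Q\rangle$, where
$Q$ is the least sublist of $P$ minimizing the submodular function
$\delta j\len(\langle Q\rangle)-|Q|$. This sublist is found in polynomial time
by submodular function minimization \cite[Chapter~45]{Schrijver}.
\end{proof}

\begin{remark}[The binary case]
The capacity condition is vacuous in $\F_2^s$. Given any list of fewer than
$2^{s-1}$ nonzero vectors, the algorithm therefore realizes all but at most
$\binom s2$ of them. It does not let us choose which requests are omitted.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

When one vertex is free, the realizability of a list depends only on the cyclic
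subgroups generated by its requests. If the requests of odd order lie in one
cyclic group, these subgroups can be separated into coordinates, and peeling
reduces the problem to binary spaces. This gives a single criterion that covers
the Balister--Gy\H{o}ri--Schelp problem, all other abelian $2$-groups, and the
seating-couples problem for every odd modulus.

Three questions remain open. First, we expect Theorem~\ref{thm:main} to hold
without the hypothesis that $K(D)$ is cyclic. We have not proved this, even for
$\F_3^s$. Theorem~\ref{thm:almost} gives it up to $\ell(\ell-1)$ requests.
Second, our criterion does not decide the case $m=N/2$ outside the binary
spaces. The splitting lemma fails there, and further obstructions appear
already in cyclic groups \cite{MPP}. Third, we do not know a polynomial-time
algorithm that places the last $\binom s2$ requests in $\F_2^s$. Such an
algorithm would make all of Theorem~\ref{thm:main} constructive.

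\end{document}
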